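\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\Hol}{\mathscr{O}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}

\title[Open WDVV equations of arbitrary rank]{Dubrovin duality and polynomial solutions for the open WDVV equations of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

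\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for an extension of an almost-flat F-manifold, of any rank, to induce an extension of its Dubrovin dual with the same fibre coordinates. The dual matrix superpotential is then the logarithm of the original one. No Landau-Ginzburg model, semi-simplicity or hypothesis on twisted periods is needed. We also prove that, for the Saito Frobenius manifolds of types $D_\ell$ and $E_\ell$, every auxiliary polynomial extension with positive weights splits, whatever its rank. It follows that the least rank of a polynomial extension with fibre weights in $(0,1)$ is exactly $\ell$. This disproves the rank-two conjecture of Proserpio and Strachan in every type other than $A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The open WDVV equations arose in open Gromov-Witten theory \cite{HS}. Geometrically, they express the associativity of a multiplication on a space fibred over a Frobenius manifold $M$, see \cite{Alc}. Such a space is called an \emph{extension} of $M$, and the dimension of its fibres is the \emph{rank}. In rank one there is a single unknown function $\Omega$, and its derivative $\lambda=\Omega_x$ along the fibre plays the role of a superpotential. For Hurwitz Frobenius manifolds, de Almeida \cite{Alm} obtained a solution by taking $\lambda$ to be the Landau-Ginzburg superpotential.

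Proserpio and Strachan \cite[Theorem 3.1]{PS} proved that $\log\lambda$ similarly extends the Dubrovin dual \cite{Dub04} of a Hurwitz Frobenius manifold, provided that certain twisted periods are deformed flat coordinates. Ma \cite[Theorem 1.4]{Ma} has since given a direct proof, which does without this assumption and applies to a larger class of differentials on Hurwitz spaces. Arsie and Lorenzoni \cite{AL26} attached local superpotentials to every bi-flat F-manifold by inverting periods, as Dubrovin had done for Frobenius manifolds \cite[Appendix I]{Dub96}, and showed that these give extensions. Further explicit solutions are constructed in \cite{PS26,BR}. All these results concern rank one.

Higher rank becomes relevant when one asks for polynomial solutions. Basalaev and Buryak \cite{BB} showed that, among the irreducible Coxeter groups, only $A_\ell$, $B_\ell$ and $I_2(k)$ have polynomial rank-one solutions with the homogeneity of open Gromov-Witten theory. It was conjectured in \cite[Conjecture 5.1]{PS} that every $ADE$ singularity has a polynomial extension of rank two, whose fibre is the plane on which the singularity is defined. The conjecture was verified there in type $A$.

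\subsection{Summary of results}

Firstly, we solve the duality problem in every rank and over an arbitrary almost-flat base. The superpotential is replaced by the matrix $\Lambda=(\partial\Omega_a/\partial y_b)$, where $y_1,\dots,y_r$ are the flat fibre coordinates. Theorem~\ref{thm:dual} gives an exact criterion for the dual structure to extend with the same fibre coordinates, and shows that then
\[
\Lambda^\star=\log\Lambda .
\]
For a Frobenius manifold of charge $d$, and with the usual normalisation of the unit, the criterion says that every $y_a$ has weight $\tfrac12(1-d)$. The theorem starts from a lift of the Euler vector field. Proposition~\ref{prop:converse} shows that, for auxiliary extensions, the existence of this lift is also necessary. In rank one, Corollary~\ref{cor:rankone} lists all the solutions that have a dual. The Hurwitz results of \cite{PS,Ma} are recovered in Example~\ref{ex:Hurwitz}.

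Secondly, we settle the conjecture, and show that raising the rank does not rescue it. Theorem~\ref{thm:ADE} states that in types $D$ and $E$ every auxiliary polynomial extension with positive weights splits, and so has a fibre coordinate of weight at least $1$. By Corollary~\ref{cor:conj}, the least rank of a polynomial extension with weights in $(0,1)$, auxiliary or not, is the rank $\ell$ of the Weyl group. The proof bounds from below the poles of the canonical module of the spectrum of the multiplication, and compares this bound with the grading.

\section{Preliminaries}

All objects, including units, are holomorphic unless otherwise stated, and manifolds are connected.

\subsection{Almost-flat F-manifolds and their extensions}

We follow the terminology of \cite{PS}. A torsion-free connection $\nabla$ is \emph{compatible} with a commutative, associative product $\bullet$ on $TM$ if $\nabla\bullet$ is totally symmetric. Writing $C_X:=X\bullet$, this reads $d^\nabla C=0$. If $\nabla$ is compatible and $T$ is a symmetric tensor, expanding the derivative of the product shows that $\nabla+T$ is compatible if and only if
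\begin{equation}\label{eq:change}
T(X,Y\bullet Z)-Y\bullet T(X,Z)\quad\text{is symmetric in }X,Y .
\end{equation}
An \emph{almost-flat F-manifold} $(M,\bullet,\nabla,e)$ has a unit $e$ and a flat compatible connection. It is \emph{flat} if moreover $\nabla e=0$. In either case it is an F-manifold in the sense of Hertling and Manin \cite{Her}.

\begin{defn}
An \emph{extension of rank $r\geq1$} of $M$ is an almost-flat F-manifold $(\wt M,\bullet,\wt\nabla,\wt e\,)$ with a submersion $\pi:\wt M\to M$ such that $\pi_*$ is a homomorphism of algebras, and with local flat coordinates $(t,y_1,\dots,y_r)$, where $t$ are flat coordinates on $M$.
\end{defn}

We regard the fibre coordinates $y$ as part of the data. The vector potential of $\wt M$ is that of $M$ plus a vertical field $\Omega=\sum_a\Omega_a\partial_{y_a}$. Associativity is the system of \emph{rank-$r$ open WDVV equations} for $\Omega$. We call $\Lambda:=(\partial\Omega_a/\partial y_b)$ the \emph{matrix superpotential}; it is defined up to a constant matrix. The vertical bundle $I:=\ker\pi_*$ is an ideal, and in the frame $\partial_{y_a}$ we have
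\begin{equation}\label{eq:Lambda}
C_X|_I=X(\Lambda)\qquad\text{for every vector field $X$ on }\wt M .
\end{equation}

The extension is \emph{auxiliary} if, at a generic point, no non-zero element of $I$ annihilates $I$. In rank one this means $\Omega_{xx}\not\equiv0$. A finite-dimensional commutative algebra is the product of a unital algebra and a nilpotent one. Hence the extension is auxiliary exactly when $I$ has generically a unit $\varepsilon$. In that case,
\[
\sigma(X):=(\wt e-\varepsilon)\bullet\wt X,\qquad\text{where $\wt X$ is any lift of $X$},
\]
is the unique lift of $X$ that annihilates $I$. Generically, $T\wt M=\sigma(TM)\times I$ as algebras. We call the extension \emph{split} if $\varepsilon$ is holomorphic on the whole of $\wt M$.

\subsection{Dual structures}

For a vector field $E$, set $U:=E\bullet$ and $Q:=\nabla E$. Expressing the Lie derivative through $\nabla$ and using compatibility gives
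\begin{equation}\label{eq:nablaU}
(\nabla_XU)Y=(\Lie_E\bullet)(X,Y)+[Q,C_X]Y .
\end{equation}
We call $E$ an \emph{Euler field} if $\Lie_E\bullet=\bullet$, which implies $[e,E]=e$. It need not be affine. For an invertible Euler field $E$ and any vector field $V$, define
\begin{equation}\label{eq:dualconn}
X*Y:=E^{-1}\bullet X\bullet Y,\qquad
\nabla^{E,V}_XY:=\nabla_XY-\nabla_{X*Y}E+V\bullet(X*Y).
\end{equation}
Such families of connections were studied by David and Strachan \cite{DS14}. We include a proof of the one property that we need.

\begin{lem}\label{lem:compat}
The connection $\nabla^{E,V}$ is torsion-free and compatible with $*$.
\end{lem}
\begin{proof}
Put $C^*:=U^{-1}C$, so that $\nabla^{E,V}=\nabla+(C_V-Q)C^*$. There is no torsion because $*$ is commutative. Multiplication operators commute, so $C\wedge C^*$, $C^*\wedge C^*$ and $C^*\wedge C_VC^*$ all vanish. By \eqref{eq:nablaU},
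\[
d^\nabla C^*=-U^{-1}(C+QC-CQ)\wedge C^*=C^*\wedge QC^* .
\]
Therefore $d^{\nabla^{E,V}}C^*=d^\nabla C^*-C^*\wedge QC^*=0$.
\end{proof}

\begin{defn}
If $\nabla^\star:=\nabla^{E,V}$ is flat, the almost-flat F-manifold $M^\star:=(M,*,\nabla^\star,E)$ is called a \emph{dual} of $M$.
\end{defn}

This definition covers the following situations.
\begin{enumerate}
\item If $M$ is \emph{homogeneous}, that is $\nabla e=0$ and $\nabla^2E=0$, then $V=\nu e$ gives a dual for every $\nu\in\CC$, see \cite{KMS,AL24}.
\item For a Frobenius manifold of charge $d$, the value $\nu=\frac12(1-d)$ gives the Dubrovin dual \cite[Theorem 9.4]{Her}.
\item In canonical coordinates, let $E=\sum u_i\partial_{u_i}$ and let $\nabla$ be the Levi-Civita connection of $\sum\eta_i\,du_i^2$. Comparing Christoffel symbols shows that the Levi-Civita connection of $\sum u_i^{-1}\eta_i\,du_i^2$ is $\nabla^{E,V}$, with
\begin{equation}\label{eq:V}
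V=\tfrac12\sum_i\bigl(1+E(\log\eta_i)\bigr)\,\partial_{u_i}.
\end{equation}
The almost-dual structures of \cite{Ma} are of this kind.
\end{enumerate}

\section{Dubrovin duality and extensions of arbitrary rank}

In this section all statements are local. We fix a dual $M^\star$ of $M$, with data $(E,V)$ and flat coordinates $s$, and an extension $\wt M$ of $M$. We denote by $D$ the flat connection on $\wt M$ whose flat coordinates are $(s,y)$. The fields $\partial_{y_a}$ are the same in the systems $(t,y)$ and $(s,y)$.

\begin{thm}\label{thm:dual}
Let $\EE$ be an invertible Euler field on $\wt M$ that projects to $E$, and let $X*Y=\EE^{-1}\bullet X\bullet Y$. The following are equivalent:
\begin{enumerate}
\item[(a)] $(\wt M,*,D,\EE)$ is an extension of $M^\star$;
\item[(b)] there is a lift $\wt V$ of $V$ such that $X(\EE y_a)=(\wt V\bullet X)(y_a)$ for all $X$ and all $a$.
\end{enumerate}
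If $V=\nu e$ with $\nu\in\CC$, and $\wt e(y_a)=0$ for all $a$, they are also equivalent to:
\begin{enumerate}
\item[(c)] $\EE y_a-\nu y_a$ is constant for every $a$.
\end{enumerate}
When they hold, $D=\wt\nabla^{\EE,\wt V}$. Moreover, the constants in the two matrix superpotentials can be chosen so that
\[
\Lambda=(\EE\bullet)|_I,\qquad[\Lambda,d\Lambda]=0,\qquad\Lambda^\star=\log\Lambda .
\]
\end{thm}

\begin{proof}
The map $\pi_*$ is a homomorphism for $*$, and $D$ is flat and torsion-free. So (a) says precisely that $D$ is compatible with $*$.

Choose any lift $\wt V$ of $V$, and write $\wt\nabla^\star:=\wt\nabla^{\EE,\wt V}$. By Lemma~\ref{lem:compat}, this connection is compatible with $*$, although it need not be flat. Each term of \eqref{eq:dualconn} projects to the corresponding term on $M$, so $\wt\nabla^\star ds=0$. Since $\wt\nabla dy_a=0$, we also have
\[
(\wt\nabla^\star dy_a)(X,Y)=dy_a\bigl(\Delta(X*Y)\bigr),\qquad
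\Delta(Z):=\sum_b\bigl[Z(\EE y_b)-(\wt V\bullet Z)(y_b)\bigr]\,\partial_{y_b}.
\]
It follows that $D_XY=\wt\nabla^\star_XY+\Delta(X*Y)$. By \eqref{eq:change}, condition (a) is equivalent to
\[
Y*\Delta(X*Z)=X*\Delta(Y*Z)\qquad\text{for all }X,Y,Z.
\]
If this holds, setting $Y=Z=\EE$ gives $\Delta(X)=V'\bullet X$, where $V':=\EE^{-1}\bullet\Delta(\EE)$ is vertical. Replacing $\wt V$ by $\wt V+V'$ then makes $\Delta$ vanish, which is (b). Conversely, under (b) we have $\Delta=0$, so $D=\wt\nabla^\star$ is compatible with $*$.

If $V=\nu e$, then (c) implies (b) with $\wt V=\nu\wt e$. Suppose instead that (b) holds and that $\wt e(y_a)=0$. Write $\wt V=\nu\wt e+V'$ with $V'$ vertical, and take $X=\wt e$ in (b). As $[\wt e,\EE]=\wt e$, this gives $V'(y_a)=\wt e(\EE y_a)=0$. Hence $V'=0$, and (b) becomes (c).

Finally, assume (b), and let $U=\EE\bullet$ and $Q=\wt\nabla\EE$. Since $\EE$ is projectable, $Q$ preserves $I$. By (b), $Q|_I$ is multiplication by $\wt V$, so it commutes with every $C_X|_I$. Equations \eqref{eq:nablaU} and \eqref{eq:Lambda} now give $d(U|_I)=d\Lambda$, and we may take $\Lambda=U|_I$. Then $\Lambda$ commutes with $d\Lambda=C|_I$. Applying \eqref{eq:Lambda} to the dual extension, we find
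\[
X(\Lambda^\star)=(X*)|_I=\Lambda^{-1}X(\Lambda)=X(\log\Lambda)
\]
for any local branch of the matrix logarithm.
\end{proof}

For auxiliary extensions, nothing is lost by assuming that $E$ lifts to an Euler field.

\begin{prop}\label{prop:converse}
Let $\wt M$ be auxiliary, with $\Lambda$ invertible. Suppose that $M^\star$ has an extension on $\wt M$ with the same fibre coordinates and with $d\Lambda^\star=\Lambda^{-1}d\Lambda$. Then its unit $\EE$ is an invertible Euler field of $\wt M$ that projects to $E$, and its product is $\EE^{-1}\bullet X\bullet Y$. In particular, it arises from Theorem~\ref{thm:dual}.
\end{prop}

\begin{proof}
We work on the dense open set where $\varepsilon$ is holomorphic; the identities then extend by continuity. Denote the given product by $*$. By \eqref{eq:Lambda}, $(X*)|_I=\Lambda^{-1}C_X|_I$. These operators commute with one another, and $X=\varepsilon$ gives $\Lambda^{-1}$. So $\Lambda$ commutes with all $C_X|_I$, and is therefore multiplication by $\Lambda\varepsilon$.

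The annihilator of $I$ is $\sigma(TM)$ for both products, and $\pi_*$ identifies it with $TM$. Hence $\EE=\sigma(E)+\Lambda\varepsilon$ and $X*Y=\EE^{-1}\bullet X\bullet Y$. This field is invertible everywhere, because $E$ and $\Lambda$ are.

Both products define F-manifolds, so $\EE$ is an eventual identity. By the characterisation in \cite{DS11}, $(\Lie_\EE\bullet)(X,Y)=\rho\bullet X\bullet Y$ with $\rho=[\wt e,\EE]$. We have $\pi_*\rho=[e,E]=e$. Taking $X=\wt e$ in \eqref{eq:nablaU} and restricting to $I$ gives $(\rho\bullet)|_I=\wt e(\Lambda)=\mathrm{id}$. Thus $\rho=\wt e$.
\end{proof}

\begin{ex}
Consider the rank-two extension of the $A_\ell$ Frobenius manifold in \cite[\S5.1]{PS}. It has $\Omega=\Phi\,\partial_z+w\lambda\,\partial_w$, where $\lambda=\Phi_z=z^{\ell+1}+a_1z^{\ell-1}+\dots+a_\ell$. Put $h=\ell+1$, so that $\frac12(1-d)=\frac1h$. The field $E+\frac1hz\partial_z+\beta w\partial_w$ is an Euler field for every $\beta$. By Theorem~\ref{thm:dual}, it gives an extension of the Dubrovin dual with fibre coordinates $(z,w)$ if and only if $\beta=1/h$. In that case,
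\[
\Lambda=\begin{pmatrix}\lambda&0\\ w\lambda_z&\lambda\end{pmatrix},\qquad
\Lambda^\star=\begin{pmatrix}\log\lambda&0\\ w\lambda_z/\lambda&\log\lambda\end{pmatrix}.
\]
\end{ex}

\subsection{Rank one and periods}

Let $\lambda(t,x)$ be a function with $\lambda\neq0$ and $\lambda_x\neq0$, and let $x=p(t,\lambda)$ be its inverse along the fibres. Vector fields on $M$ act on $p$ at fixed $\lambda$. The next lemma is the criterion of Alcolado \cite{Alc} written in terms of $p$; for homogeneous solutions, compare \cite{AL26}.

\begin{lem}\label{lem:hodograph}
The function $\lambda$ is the superpotential of an extension of $M$ if and only if
\begin{equation}\label{eq:linear}
\nabla^2_{X,Y}\,p+(X\bullet Y)\,p_\lambda=0\qquad\text{for all vector fields $X,Y$ on $M$}.
\end{equation}
In the coordinates $(t,\lambda)$, the multiplication is then that of $M\times\CC$, with $\partial_\lambda\bullet\partial_\lambda=\partial_\lambda$.
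\end{lem}

\begin{proof}
If $\lambda$ is a superpotential, then $d\lambda$ is a character of $T\wt M$ by \eqref{eq:Lambda}. So $(\pi_*,d\lambda)$ identifies the multiplication with that of $M\times\CC$. It remains to decide when this multiplication is compatible with the connection whose flat coordinates are $(t,p)$.

That connection is $\nabla^0+p_\lambda^{-1}\,b\otimes\partial_\lambda$. Here $\nabla^0$ is the compatible connection with flat coordinates $(t,\lambda)$, and $b:=\nabla^0dp$. By \eqref{eq:change}, we need $b(X,Y\bullet Z)-Y(\lambda)\,b(X,Z)$ to be symmetric in $X,Y$. For $X=\partial_\lambda$ and $Y,Z$ tangent to $M$, this is \eqref{eq:linear}. For $X,Y,Z$ tangent to $M$, it follows from \eqref{eq:linear} and associativity. For $Z=\partial_\lambda$ it holds identically.
\end{proof}

On a homogeneous flat F-manifold, a \emph{period of weight $\nu$} is a function $P$ such that
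\begin{equation}\label{eq:period}
\nabla^2_{X,Y}P=(X\bullet Y)(eP),\qquad d(EP-\nu P)=0 .
\end{equation}
Where $E$ is invertible, these equations are equivalent to $\nabla^{E,\nu e}dP=0$. The structure constants are invariant under the flow of $e$, so we may take the structure to be defined along whole orbits of this flow.

\begin{cor}\label{cor:rankone}
Let $\lambda$ be the superpotential of an extension of $M$. Then $\log\lambda$ is the superpotential of an extension of $M^\star$, with the same coordinate $x$, if and only if
\begin{equation}\label{eq:crit}
X(Ep+\lambda p_\lambda)=(V\bullet X)\,p\qquad\text{for all vector fields $X$ on $M$}.
\end{equation}
If $M$ is homogeneous and $V=\nu e$, the common solutions of \eqref{eq:linear} and \eqref{eq:crit} are exactly
\[
p=P(t-\lambda e)+\psi(\lambda),
\]
where $P$ is a period of weight $\nu$ and $\psi$ is an arbitrary function of one variable.
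\end{cor}

\begin{proof}
By Lemma~\ref{lem:hodograph}, $\EE=E+\lambda\partial_\lambda$ is an Euler field. It is the only Euler lift of $E$ that acts on $I$ as $\lambda$. By Proposition~\ref{prop:converse} and Theorem~\ref{thm:dual}, we only have to test (b) with $\wt V=V+v\,\partial_\lambda$. The case $X=\partial_\lambda$ determines $v$, since $p_\lambda\neq0$. The remaining cases give \eqref{eq:crit}.

Now let $M$ be homogeneous. Taking $Y=e$ in \eqref{eq:linear} shows that $ep+p_\lambda$ depends on $\lambda$ alone; call it $\psi'(\lambda)$. Then $p-\psi$ is a function $P$ of $t-\lambda e$, and \eqref{eq:linear} becomes the first equation in \eqref{eq:period}. Since $[e,E]=e$, we have $Ep+\lambda p_\lambda=(EP)(t-\lambda e)+\lambda\psi'$. So \eqref{eq:crit} becomes the second equation.
\end{proof}

\begin{rem}
The case $\psi=0$ gives the superpotentials of \cite{AL26}. Thus each of them has a dual, and, up to the function $\psi$, no other auxiliary rank-one solution has one.
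\end{rem}

\begin{ex}[Hurwitz spaces]\label{ex:Hurwitz}
Let $\omega=dp$ be a primary differential, or one of the extended primary differentials of \cite{Ma}, with $p$ normalised to have no constant term at the pole $\infty_0$. Then $\lambda$ defines an extension \cite{Alm,Ma}. The Rauch formula (see e.g.\ \cite{Shr}) gives
\[
\partial_{u_i}p=\tfrac12\,\omega(P_i)\,\beta_i,\qquad \beta_i:=\int_{\infty_0}B(\,\cdot\,,P_i),\qquad\eta_i=\tfrac12\,\omega(P_i)^2 .
\]
Here $B$ is the canonical bidifferential, and differentials are evaluated at the critical point $P_i$ in the parameter $\sqrt{\lambda-u_i}$. Rescaling $\lambda$ leaves $B$ unchanged, so $\EE\beta_i=-\frac12\beta_i$ for $\EE=E+\lambda\partial_\lambda$. Therefore
\[
\partial_{u_i}(\EE p)=(\EE+1)\,\partial_{u_i}p=\tfrac12\bigl(1+E(\log\eta_i)\bigr)\,\partial_{u_i}p ,
\]
which is \eqref{eq:crit} for the field \eqref{eq:V}. This recovers the dual extensions of \cite{PS,Ma}.
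\end{ex}

\section{Polynomial open WDVV solutions for ADE singularities}

Let $W$ be of type $A_\ell$ with $\ell\geq2$, $D_\ell$ with $\ell\geq4$, or $E_\ell$ with $\ell=6,7,8$, and let $h$ be its Coxeter number. Let $f(z,w,a)$ be the weighted-homogeneous miniversal deformation of the corresponding singularity, graded so that $\deg f=1$. Let $M=\CC^\ell$ be the Saito Frobenius manifold. We use the following standard facts, see \cite{Her} and \cite[\S5]{PS}.
\begin{itemize}
\item The flat coordinates $t$ are homogeneous generators of $\CC[a]$. Their degrees are $d_1/h,\dots,d_\ell/h$, where $2\leq d_i\leq h$ are the degrees of $W$.
\item The metric $\eta$ is constant and non-degenerate in these coordinates, the charge is $d=1-2/h$, and $M$ is generically semi-simple.
\item The map $X\mapsto X(f)$ identifies the algebra of polynomial vector fields on $M$ with $A_M:=\CC[z,w,a]/(f_z,f_w)$.
\item The pair $(h\deg z,\,h\deg w)$ equals $(2,\ell-2)$ for $D_\ell$, and $(3,4)$, $(4,6)$, $(6,10)$ for $E_6$, $E_7$, $E_8$. For $A_\ell$ one has $\deg z=1/h$.
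\end{itemize}
In types $D$ and $E$, the equations $f_z=f_w=0$ can be solved for the coefficients of $z$ and $w$ in $f$. In type $A$, they can be solved for the coefficient of $z$ and for $w$. Hence \emph{$A_M$ is a polynomial ring in $\ell$ homogeneous variables, each of degree at least}
\begin{equation}\label{eq:kappa}
\kappa:=\begin{cases}1/h&\text{in type }A,\\ 2/h&\text{in types }D\text{ and }E.\end{cases}
\end{equation}

\begin{defn}
A \emph{polynomial extension with weights} $\nu_1,\dots,\nu_r>0$ is an extension $\wt M=M\times\CC^r$ such that, with $\deg y_a:=\nu_a$, each $\Omega_a$ is a homogeneous polynomial of degree $1+\nu_a$.
\end{defn}

Fix such an extension. Put $N:=\ell+r$ and $S:=\CC[t,y]$, and let $\KK$ be the fraction field of $S$. Let $\wt A$ be the free $S$-module of polynomial vector fields on $\wt M$. It is a graded algebra, with $\deg\partial_{t_\alpha}=1-\deg t_\alpha$ and $\deg\partial_{y_a}=1-\nu_a$. The unit $\wt e$ is holomorphic and homogeneous, so it lies in $\wt A$. From now on $I\subset\wt A$ denotes the ideal of vertical polynomial fields. The quotient
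\[
A:=\wt A/I=A_M[y]
\]
is the coordinate ring of an affine space $\Sigma=\Sigma_M\times\CC^r\cong\CC^N$. This space is finite of degree $\ell$ over $\wt M$, and only its origin lies over the origin. The metric gives an $A$-linear isomorphism $A\cong\Hom_S(A,S)$.

\subsection{The polar divisor of an auxiliary extension}

Assume that $\wt M$ is auxiliary. The lift $\sigma$ is then defined over $\KK$. We define rational functions $G_1,\dots,G_r$ on $\Sigma$ by
\begin{equation}\label{eq:G}
\eta(G_a,X)=\sigma(X)(y_a),\qquad X\in A\otimes_S\KK .
\end{equation}
The maps $\sigma$, $dy_a$ and $\eta$ are homogeneous of degrees $0$, $\nu_a-1$ and $-d$ respectively. So $G_a$ is homogeneous of degree
\begin{equation}\label{eq:degG}
\deg G_a=\nu_a-2/h .
\end{equation}
Let $q\in A$ be the least common denominator of the $G_a$. It is homogeneous, and $\Pi:=\{q=0\}\subset\Sigma$ is the set where some $G_a$ fails to be holomorphic. If $q$ is constant, then $\varepsilon=\wt e-\sigma(e)$ is polynomial, and the extension is split.

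For instance, the rank-one extension in type $A$ has $G=1/(z-x)$, up to a constant factor. The key lemma says that the poles are never weaker than this, uniformly near the origin. It is a quantitative form of the classical adjunction principle, by which dualising forms on a reducible space have poles where its components meet.

\begin{lem}\label{lem:key}
There are $c>0$ and a neighbourhood of the origin in $\Sigma$ in which, for all $\xi\notin\Pi$ and $\xi'\in\Pi$,
\[
|\xi-\xi'|\cdot\max\bigl(1,|G_1(\xi)|,\dots,|G_r(\xi)|\bigr)\geq c .
\]
\end{lem}

\begin{proof}
Choose a non-zero $\phi\in S$ such that $\phi\varepsilon$ is polynomial, and set $\wt\phi:=\phi\,(\wt e-\varepsilon)\in\wt A$. This element annihilates $I$, and its image in $A$ is $\phi$.

Let $\Hol$ be the analytic local ring of $\Sigma$ at the origin. The ring $\wt A\otimes_S\Hol_{\wt M,0}$ is a finite product of analytic local rings. Let $\wt\Hol$ be the factor that surjects onto $\Hol$, and let $J=I\wt\Hol$ be the kernel. Since $\wt\Hol$ is finite and free over $\Hol_{\wt M,0}$, it is Cohen-Macaulay of dimension $N$.

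We use the following facts \cite[\S\S2.2 and 3.3]{BH}. If $\wt\Hol$ is finite over a regular local subring $R$, then it is free over $R$. Moreover, $\Hom_R(\wt\Hol,R)$ is a canonical module $\WW$ of $\wt\Hol$, and its isomorphism class as an $\wt\Hol$-module does not depend on $R$. The submodule $\WW_0$ annihilated by $J$ is $\Hom_R(\Hol,R)$, which is free of rank one over $\Hol$. As $\wt\phi J=0$, there is a unique ideal $\mathfrak c\subset\Hol$ such that
\[
\wt\phi\,\WW=\mathfrak c\,\WW_0 .
\]
This ideal is independent of $R$. We compute it for two choices.

\emph{First choice.} Take $R=\Hol_{\wt M,0}$. The module $\Hom_S(\wt A,S)$ is spanned by the forms $dt_\alpha$ and $dy_a$. Under the identification $\Hom_S(A,S)\cong A$, the $S$-span of the forms $\wt\phi\,dt_\alpha$ is $\phi A$. By \eqref{eq:G}, the form $\wt\phi\,dy_a$ corresponds to $\phi\,G_a$. Hence
\[
\mathfrak c=(\phi,\ \phi G_1,\dots,\phi G_r).
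\]

\emph{Second choice.} Embed the analytic germ with local ring $\wt\Hol$ in an affine space. A generic linear projection to $\CC^N$ is finite on this germ. It is also a local isomorphism on the subgerm $(\Sigma,0)$, because $\Sigma$ is smooth. This gives a regular subring $R\subset\wt\Hol$, over which $\wt\Hol$ is finite, and which maps isomorphically onto $\Hol$. Identifying $R$ with $\Hol$, we have $\wt\Hol=\Hol\oplus J$. Thus $J$ is free over $\Hol$, with a basis $j_1,\dots,j_m$ say.

Write $\wt\phi=\phi+\sum_kv_kj_k$. For $\alpha\in\Hom_R(\wt\Hol,R)$, the functional $\wt\phi\,\alpha$ vanishes on $J$ and sends $1$ to $\alpha(\wt\phi)$. Hence
\[
\mathfrak c=(\phi,\ v_1,\dots,v_m).
\]

\emph{Comparison.} Put $u_k:=-v_k/\phi$. The two expressions for $\mathfrak c$ give
\[
\Hol+\sum_a\Hol\,G_a=\Hol+\sum_k\Hol\,u_k .
\]
So, on a small ball in $\Sigma$, the polar set of $u:=\sum_ku_kj_k$ is $\Pi$, and $|u|\leq c_1\max(1,|G_1|,\dots,|G_r|)$ for some constant $c_1$.

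Now view $J$ as a family of algebra structures $J_\xi$ on $\CC^m$, depending holomorphically on $\xi$. After shrinking the ball, the structure constants are Lipschitz. The relation $\wt\phi J=0$ shows that $u(\xi)$ is the unit of $J_\xi$ when $\phi(\xi)\neq0$, and so, by continuity, for all $\xi\notin\Pi$.

Fix $\xi\notin\Pi$. Let $\mu_{\xi'}$ be the operator of multiplication by the fixed vector $u(\xi)$ in the algebra $J_{\xi'}$. Then
\[
\|\mu_{\xi'}-\mathrm{id}\|\leq c_2\,|u(\xi)|\,|\xi-\xi'| ,
\]
with $c_2$ independent of $\xi$ and $\xi'$. If the right-hand side is less than $1$, then $\mu_{\xi''}$ is invertible for all $\xi''$ near $\xi'$. The vector $\mu_{\xi''}^{-1}u(\xi)$ is then a unit of $J_{\xi''}$, and it is holomorphic in $\xi''$. Units are unique, so $u$ is holomorphic at $\xi'$, and $\xi'\notin\Pi$. For $\xi'\in\Pi$ we therefore have $c_2\,|u(\xi)|\,|\xi-\xi'|\geq1$, and the lemma follows.
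\end{proof}

\begin{lem}\label{lem:scaling}
If $\nu_a>2/h-\kappa$ for all $a$, then $q\in\CC[y]$.
\end{lem}

\begin{proof}
Suppose that $q$ depends on one of the $\ell$ generators of $A_M$. On a generic line parallel to that coordinate axis, $q$ is a non-constant polynomial. So there are points $\xi\notin\Pi$ and $\xi'\in\Pi$ that differ in that coordinate only.

Apply the weighted dilation by $\tau\in(0,1]$. It preserves $\Pi$ and, as all degrees are positive, it contracts $\Sigma$ to the origin as $\tau\to0$. By \eqref{eq:kappa} and \eqref{eq:degG},
\[
|\tau\cdot\xi-\tau\cdot\xi'|=O(\tau^\kappa),\qquad G_a(\tau\cdot\xi)=O(\tau^{\nu_a-2/h}).
\]
Since $\kappa>0$ and $\kappa+\nu_a-2/h>0$, the left-hand side of the inequality in Lemma~\ref{lem:key} tends to zero. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:product}
If $q\in\CC[y]$, then $q$ is constant.
\end{lem}

\begin{proof}
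Suppose not. Choose a point $m=(t,y)\in\wt M$ with $q(y)=0$ and with $t$ a semi-simple point of $M$. Let $u_1,\dots,u_\ell$ now denote canonical coordinates near $t$. Over a neighbourhood of $m$, the space $\Sigma$ consists of $\ell$ disjoint sheets $\Sigma_i$, corresponding to the characters $\chi_i:=\pi^*du_i$. By \eqref{eq:G},
\[
\sigma(\partial_{u_i})=\partial_{u_i}+\eta(\partial_{u_i},\partial_{u_i})\sum_aG_a|_{\Sigma_i}\,\partial_{y_a}.
\]
The factor $\eta(\partial_{u_i},\partial_{u_i})$ does not vanish. So, for every $i$, the polar set of $\sigma(\partial_{u_i})$ near $m$ is the same hypersurface $Z:=\{q(y)=0\}$.

By Hertling's decomposition theorem \cite[Theorem 2.11]{Her}, the germ $(\wt M,m)$ is a product of F-manifolds $N_k$, one for each local factor of the algebra $T_m\wt M$. The characters $\chi_i$ are distinct at $m$, so they belong to distinct factors. Say that $\chi_i$ belongs to $N_i$.

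Fix a point of $N_i$ and move in the other factors. Then $\chi_i$ is a continuous family of characters of a fixed finite-dimensional algebra, so it is constant. Hence $\chi_i$ is pulled back from $N_i$. At a generic point, $\sigma(\partial_{u_i})$ is the idempotent of the one-dimensional local factor with character $\chi_i$. It is therefore also pulled back from $N_i$, and so is its polar set.

Since $\ell\geq2$, the germ of $Z$ is pulled back both from $N_1$ and from $N_2$. As it contains $m$, it must be a whole neighbourhood of $m$. This is impossible for a hypersurface.
\end{proof}

\begin{thm}\label{thm:ADE}
Let $\wt M$ be an auxiliary polynomial extension of $M$, of any rank, with positive weights $\nu_1,\dots,\nu_r$.
\begin{enumerate}
\item If $W$ is of type $D$ or $E$, then $\wt M$ is split, and $\max_a\nu_a\geq1$.
\item If $W$ is of type $A$, then $\wt M$ is split or $\min_a\nu_a\leq1/h$.
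\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:scaling} and~\ref{lem:product}, the extension is split whenever $\min_a\nu_a>2/h-\kappa$. This threshold is $1/h$ in type $A$, and $0$ in types $D$ and $E$. If the extension is split, then $\varepsilon$ is a non-zero vertical element of $\wt A$ of degree zero. Its $a$-th component is a polynomial of degree $\nu_a-1$, so $\nu_a\geq1$ for some $a$.
\end{proof}

\begin{rem}
Both bounds are attained: the first by the product $M\times\CC$ with $\Omega=\frac12y^2$, and the second by the rank-one extension with superpotential $z^{\ell+1}+a_1z^{\ell-1}+\dots+a_\ell$. For $r=1$ and $\nu_1=1/h$, the non-existence in types $D$ and $E$ is due to Basalaev and Buryak \cite{BB}.
\end{rem}

\subsection{The minimal rank}

\begin{lem}\label{lem:auto}
Every polynomial extension of rank $r<\ell$ is auxiliary.
\end{lem}

\begin{proof}
Put $I_\KK:=I\otimes_S\KK$. The quotient $I_\KK/I_\KK^2$ is a module over $A\otimes_S\KK$. Since $A$ is a domain, the latter is a field of degree $\ell$ over $\KK$. So the dimension of $I_\KK/I_\KK^2$ over $\KK$ is a multiple of $\ell$. It is also at most $r$, hence it is zero. By Nakayama's lemma, the ideal $I_\KK=I_\KK^2$ is generated by an idempotent.
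\end{proof}

\begin{cor}\label{cor:conj}
Let $W$ be of type $D_\ell$ or $E_\ell$. The least rank of a polynomial extension of $M$ with all weights in $(0,1)$ is $\ell$. In particular, \cite[Conjecture 5.1]{PS} is false for every $D_\ell$ with $\ell\geq4$, and for $E_6$, $E_7$ and $E_8$.
\end{cor}

\begin{proof}
Ranks below $\ell$ are excluded by Lemma~\ref{lem:auto} and Theorem~\ref{thm:ADE}.

For rank $\ell$, let $\mathscr F_\alpha$ be the components of the vector potential of $M$, and set
\[
\Omega_\alpha:=\sum_\beta y_\beta\,\frac{\partial\mathscr F_\alpha}{\partial t_\beta},\qquad\nu_\alpha:=\frac{d_\alpha-1}{h}\in(0,1).
\]
Then $\deg\Omega_\alpha=1+\nu_\alpha$. Over the ring $\CC[\delta]/(\delta^2)$ we have $\mathscr F(t+\delta y)=\mathscr F(t)+\delta\,\Omega$. So the product defined by $\Omega$ is that of $M$ with scalars extended to this ring. It is therefore associative, with unit $e$.

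The conjecture asserts, among other things, that there is a polynomial extension of rank two with weights $\deg z$ and $\deg w$. These weights lie in $(0,1)$, and $2<\ell$, so no such extension exists.
\end{proof}

\begin{rem}
The conjecture also prescribes the restriction of the extension to the curve $f_w=0$. We have not used this requirement, so the disproof does not depend on how that restriction is understood.
\end{rem}

\section{Conclusion and outlook}

The replacement of a superpotential by its logarithm is not tied to Hurwitz spaces or to rank one. It is governed by condition (b) of Theorem~\ref{thm:dual}, which is a homogeneity condition in the standard setting. Polynomiality is much more restrictive: in types $D$ and $E$, no number of additional fibre variables produces a non-split auxiliary solution with positive weights. Two related questions are not answered here.
\begin{enumerate}
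\item Lemma~\ref{lem:key} uses the smoothness of $\Sigma$, which fails for the Coxeter groups that are not simply-laced. We do not know whether $F_4$, $H_3$ or $H_4$ have non-split auxiliary polynomial extensions of higher rank.
\item In types $D$ and $E$, the extension of rank $\ell$ in Corollary~\ref{cor:conj} has $I^2=0$. We have not determined whether $I$ is nilpotent for every polynomial extension with weights in $(0,1)$.
\end{enumerate}

\end{document}
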